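\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bt}{\boldsymbol{\theta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Whittle estimation of L\'evy-driven CARMA models under renewal sampling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
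Bosserhoff, Francisci and Stelzer proved that the Whittle estimator of a L\'evy-driven CARMA model observed at renewal times is asymptotically normal. We give a short proof of their theorem, for both a fixed number of observations and a fixed observation window. One conditional expectation shows that the integrated periodogram is a martingale up to a negligible error. No mixing theory and no expansion of fourth-order moments is needed. The same argument gives strong consistency, and it requires only a fourth moment of the noise and non-constant spacings with finite mean.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Continuous-time autoregressive moving average (CARMA) processes are natural models for data recorded at uneven times, since the model does not refer to a time grid \citep{Jones-1981}. A L\'evy process as input lets them accommodate jumps and non-Gaussian marginals \citep{Brockwell-2001}. A basic model for the observation times is a renewal sequence independent of the signal.

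For equally spaced data, \citet{Schlemm-2012} treat quasi-maximum likelihood and \citet{Fasen-2022} treat Whittle's method. For random times, \citet{Lii-1992} introduced the estimator considered here and analysed it assuming moments of every order. \citet{Brandes-2019} obtained limit theorems for sample autocovariances under renewal sampling. \citet{BFS-2026}, henceforth BFS, proved asymptotic normality of the Lii--Masry estimator for CARMA processes with $4+\delta$ moments. Theirs is the only proof of that theorem we know of. It uses the strong mixing of CARMA processes \citep{Marquardt-2007} and its inheritance under sampling \citep{Brandes-2023}. The integrated periodogram is truncated, and the truncation is removed by a covariance computation with sixteen cases and the renewal density theorem. A maximal inequality of \citet{Yokoyama-1980} handles the random sample size.

We replace these steps by two observations. First, the weights in the integrated periodogram decay exponentially in the time lag, because the spectral density is holomorphic and has no zeros in a strip. Second, the sampled state vector satisfies a linear recursion with independent and identically distributed (i.i.d.)\ coefficients. The forecast of a product of two observations is therefore an explicit quadratic form in the current state. Together these facts give a geometric bound, Lemma \ref{lemma:forecast}, which yields both a martingale approximation and the convergence of the covariance series.

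The techniques themselves are classical. The martingale decomposition is that of \citet{Gordin-1969}; martingale methods were applied to Whittle estimators by \citet{Hannan-1973} and to quadratic forms by \citet{Wu-2007}. The random index is treated as in the proof of Anscombe's theorem by \citet{Renyi-1957}, which BFS also follow. The Poisson kernel, which gives our lower bound on the spectral density, appears in the study of random sampling by \citet{Philippe-2010}. We keep the notation of BFS and their expression of the integrated periodogram as a sum over lags. The final passage to the estimator is the usual one, as in \citet{Lii-1992}.

Section \ref{sec:main} states the theorem. Section \ref{sec:periodogram} treats the integrated periodogram and Section \ref{sec:estimator} the estimator. Section \ref{sec:remarks} comments on the scope of the method. The Appendix proves the required properties of the spectral density.

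\section{Main definitions and results} \label{sec:main}

Fix integers $0\le q<p$. To $\bt=(a_1,\dots,a_p,b_0,\dots,b_{q-1})^\top\in\R^{p+q}$ we attach the polynomials
\[
 a(z)=z^p+a_1z^{p-1}+\dots+a_p,\qquad b(z)=b_0+\dots+b_{q-1}z^{q-1}+z^q
\]
and the vector $\mathbf b=(b_0,\dots,b_{q-1},1,0,\dots,0)^\top\in\R^p$. Let $A$ be the $p\times p$ matrix with last row $(-a_p,\dots,-a_1)$, ones on the superdiagonal and zeros elsewhere. Its eigenvalues are the zeros of $a$. Let $\mathcal O$ be the open set of $\bt$ for which they all have negative real part, and let $\mathbf e_p=(0,\dots,0,1)^\top$. Our assumptions on the noise, the sampling times $\tau=(\tau_k)_{k\in\Z}$ and the parameter space are as follows.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item The two-sided L\'evy process $L$ satisfies $\E[L(1)]=0$, $\sigma_L^2\coloneqq\E[L(1)^2]>0$ and $\E[L(1)^4]<\infty$. \label{H1}
\item We have $\tau_0=0$, and $\tau$ is independent of $L$. The spacings $\nu_k=\tau_k-\tau_{k-1}$, $k\in\Z$, are i.i.d., non-negative and not almost surely (a.s.)\ constant, with finite mean $1/\beta$. \label{H2}
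\item The set $\Theta\subset\mathcal O$ is compact, and the true parameter $\bt_0$ is an interior point of $\Theta$. \label{H3}
\end{enumerate}
For $\bt\in\mathcal O$, the state process and the CARMA process are
\[
 \X(t)=\int_{-\infty}^t e^{A(t-u)}\mathbf e_p\,dL(u),\qquad Y(t)=\mathbf b^\top\X(t).
\]
They are centered and strictly stationary, and we use c\`adl\`ag versions. With $\Sigma=\int_0^\infty e^{As}\mathbf e_p\mathbf e_p^\top e^{A^\top s}\,ds$, the autocovariance and spectral density of $Y$ are \citep{Brockwell-2001}
\begin{equation} \label{gamma}
 \gamma_Y(t,\bt)=\sigma_L^2\,\mathbf b^\top e^{A\abs t}\Sigma\mathbf b=\int e^{\iu tv}\phi_Y(v,\bt)\,dv,\qquad
 \phi_Y(v,\bt)=\frac{\sigma_L^2}{2\pi}\biggl\lvert\frac{b(\iu v)}{a(\iu v)}\biggr\rvert^2.
\end{equation}
Integrals without limits are over $\R$. The state has a finite fourth moment, since $\int f\,dL$ has one whenever \ref{H1} holds and $f\in L^2(\R)\cap L^4(\R)$ \citep[Lemma 4.1]{Brandes-2019}.

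Put $w_0=1$ and $w_k=2$ for $k\ge1$. The spectral density of the sampled process is
\begin{equation} \label{phiZ}
 \phi_Z(u,\bt)=\frac1{2\pi}\sum_{k\ge0}w_k\,\E[\cos(u\tau_k)\gamma_Y(\tau_k,\bt)].
\end{equation}
If $\nu_1$ has a density $f$, this is the expression $\frac1{2\pi}\bigl(\gamma_Y(0,\bt)+\int e^{-\iu tu}\gamma_Y(t,\bt)r(\abs t)\,dt\bigr)$ of BFS, where $r=\sum_{k\ge1}f^{\ast k}$. We normalize it by
\[
 g(u,\bt)=\frac{\phi_Z(u,\bt)}{s^2(\bt)},\qquad s^2(\bt)=\int\frac{\phi_Z(u,\bt)}{1+u^2}\,du,
\]
and impose the following identifiability condition.
\begin{enumerate}[label=(\textbf{H\arabic*})]
\setcounter{enumi}{3}
\item If $\bt_1,\bt_2\in\Theta$ and $g(\cdot,\bt_1)=g(\cdot,\bt_2)$ almost everywhere, then $\bt_1=\bt_2$. \label{H4}
\end{enumerate}

From now on $\X$ and $Y$ are generated with $\bt_0$. The periodogram is
\[
 I_{Z,n}(u)=\frac1{2\pi n}\biggl\lvert\sum_{k=1}^ne^{-\iu u\tau_k}Y(\tau_k)\biggr\rvert^2.
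\]
For real-valued $G\in L^1(\R)$ set
\begin{gather*}
 J_n(G)=\int G(u)I_{Z,n}(u)\,du,\qquad J(G)=\int G(u)\phi_Z(u,\bt_0)\,du,\\
 \hat G_R(t)=\frac1{2\pi}\int G(u)\cos(tu)\,du.
\end{gather*}
We call $G$ \emph{admissible} if $\abs{\hat G_R(t)}\le Ce^{-c\abs t}$ for some $C,c>0$ and all $t$. The admissible functions form a vector space. It contains $G_\ast(u)=1/(1+u^2)$, whose transform is $e^{-\abs t}/2$. The next statement is proved in Appendix \ref{sec:regularity}. In it, $\partial^\alpha$ is a partial derivative in $\bt$ of any order, including zero.

\begin{proposition} \label{prop:regularity}
Under \ref{H1}--\ref{H3}, $g$ is positive and $\log g(u,\cdot)$ is smooth on $\mathcal O$ for every $u\in\R$. Each $\partial^\alpha\log g$ is bounded on $\R\times B$ for every closed ball $B\subset\mathcal O$. Moreover, the function
\[
 G_{\alpha,\bt}(u)\coloneqq\frac{\partial^\alpha\log g(u,\bt)}{1+u^2}
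\]
is admissible for every $\bt\in\mathcal O$.
\end{proposition}

The contrast and its empirical version are $K(\bt)=J(G_{0,\bt})$ and $\hat K_n(\bt)=J_n(G_{0,\bt})$. The estimator $\hat\bt_n$ is any measurable maximizer of $\hat K_n$ over $\Theta$. For the window $[0,T]$ one takes $n=N(T)\coloneqq\#\{k\ge0:\tau_k\le T\}$.

To describe the limit law, define for admissible $G,H$ and for $j\in\Z$, $k\ge0$
\begin{align}
 U_j(k,G)&=\hat G_R(\tau_{j+k}-\tau_j)\,Y(\tau_j)Y(\tau_{j+k}), \nonumber\\
 \mathcal Q(G,H)&=\sum_{j\in\Z}\sum_{k,l\ge0}w_kw_l\,\Cov\bigl(U_0(l,G),U_j(k,H)\bigr). \label{Q}
\end{align}
The series converges absolutely by Lemma \ref{lemma:Q} below. Let $\varphi^{(i)}(u)=(1+u^2)^{-1}\partial_{\theta_i}\log g(u,\bt_0)$, and put
\[
 Q=\bigl(\mathcal Q(\varphi^{(i)},\varphi^{(j)})\bigr)_{i,j=1}^{p+q},\qquad W=\nabla^2K(\bt_0).
\]
These are the matrices of BFS. Their Appendix B.5 writes \eqref{Q} with the terms $j=0$, $j>0$ and $j<0$ listed separately.

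\begin{theorem} \label{theorem:main}
Under \ref{H1}--\ref{H4}, $\hat\bt_n\to\bt_0$ and $\hat\bt_{N(T)}\to\bt_0$ a.s. If in addition $W$ is invertible, then with $\Sigma_0=W^{-1}QW^{-1}$,
\begin{align*}
 \text{(i) }&\sqrt n\,(\hat\bt_n-\bt_0)\xrightarrow[n\to\infty]{d}\mathcal N(\mathbf 0,\Sigma_0),\\
 \text{(ii) }&\sqrt{N(T)}\,(\hat\bt_{N(T)}-\bt_0)\xrightarrow[T\to\infty]{d}\mathcal N(\mathbf 0,\Sigma_0).
\end{align*}
\end{theorem}

This contains Theorem 1 and Corollary 1 of BFS, since each of \ref{H1}--\ref{H4} follows from their assumption of the same name. They also require $4+\delta$ moments of $L$, a bounded continuous density and a fourth moment for the spacings, and coprime $a$ and $b$.

Besides the ergodic theorem and Doob's maximal inequality, the proof uses the martingale central limit theorem of \citet{Billingsley-1961} and \citet{Ibragimov-1963}: if $(D_m)$ is a stationary ergodic sequence of square-integrable martingale differences, then
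\begin{equation} \label{MCLT}
 \frac1{\sqrt n}\sum_{m=1}^nD_m\xrightarrow[n\to\infty]{d}\mathcal N(0,\E[D_1^2]).
\end{equation}
Normal laws are allowed to be degenerate.

\section{Asymptotic normality of the integrated periodogram} \label{sec:periodogram}

Assumptions \ref{H1}--\ref{H3} are in force throughout this section. We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{\cdot}_2$ for the norm in $L^2(\Prob)$, and $\bar V=V-\E[V]$. The constant $C$ may change from line to line.

Consider the innovations
\[
 \xi_k=\X(\tau_k)-e^{A\nu_k}\X(\tau_{k-1})=\int_{\tau_{k-1}}^{\tau_k}e^{A(\tau_k-u)}\mathbf e_p\,dL(u).
\]
Given $\tau$, they are independent and centered, and the law of $\xi_k$ depends only on $\nu_k$. Hence the pairs $\varepsilon_k=(\nu_k,\xi_k)$ are i.i.d. Iteration gives
\begin{equation} \label{recursion}
 \X(\tau_k)=e^{A(\tau_k-\tau_m)}\X(\tau_m)+\sum_{i=m+1}^ke^{A(\tau_k-\tau_i)}\xi_i,\qquad m\le k.
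\end{equation}
Since $\norm{e^{At}}$ decays exponentially, the first term tends to zero in $L^2$ as $m\to-\infty$. Thus $\X(\tau_k)$ is a.s.\ a measurable function of $(\varepsilon_k,\varepsilon_{k-1},\dots)$, and the function does not depend on $k$. Every sequence of this form is stationary and ergodic. Let $\F_k$ be the completed $\sigma$-algebra generated by $\varepsilon_k,\varepsilon_{k-1},\dots$. Then $U_j(k)=U_j(k,G)$ is $\F_{j+k}$-measurable.

\begin{lemma} \label{lemma:forecast}
For admissible $G$ there are $C>0$ and $\rho\in(0,1)$ such that, for all $j,m\in\Z$ and $k\ge0$,
\[
 \norm{U_j(k)}_2\le C\rho^k,\qquad \norm{\E[\bar U_j(k)\mid\F_m]}_2\le C\rho^{k+(j-m)^+}.
\]
\end{lemma}
\begin{proof}
Choose $c>0$ such that $\norm{e^{At}}$ and $\abs{\hat G_R(t)}$ are at most $Ce^{-ct}$ for $t\ge0$. Put $\rho=\E[e^{-c\nu_1}]^{1/2}<1$, so that $\E[e^{-c\tau_k}]=\rho^{2k}$. Conditioning on $\tau$ and applying the Cauchy--Schwarz inequality gives
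\[
 \E[U_j(k)^2]\le C\,\E[e^{-2c\tau_k}]\,\E[Y(0)^4]\le C\rho^{2k}.
\]
This proves the first bound, and also the second when $j\le m$.

By stationarity it remains to consider $j>m=0$. For $i\ge1$, \eqref{recursion} reads
\[
 Y(\tau_i)=\mathbf c_i^\top\X(0)+Y_i',\qquad \mathbf c_i=e^{A^\top\tau_i}\mathbf b.
\]
Here $\X(0)$ is $\F_0$-measurable. The variables $\tau_i$, $\mathbf c_i$ and $Y_i'$ are functions of $\varepsilon_1,\dots,\varepsilon_i$, so they are jointly independent of $\F_0$. Also $\E[Y_i'\mid\tau]=0$. When we multiply out $Y(\tau_j)Y(\tau_{j+k})$ and condition on $\F_0$, the two mixed terms therefore vanish. We are left with
\[
 \E[U_j(k)\mid\F_0]=\X(0)^\top\Lambda\,\X(0)+\text{constant},\qquad
 \Lambda=\E\bigl[\hat G_R(\tau_{j+k}-\tau_j)\,\mathbf c_j\mathbf c_{j+k}^\top\bigr].
\]
The standard deviation of this variable is at most $\norm\Lambda\,\E[\norm{\X(0)}^4]^{1/2}$, and $\norm\Lambda\le C\,\E[e^{-c\tau_{j+k}}]\le C\rho^{j+k}$.
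\end{proof}

\begin{lemma} \label{lemma:Q}
The series \eqref{Q} converges absolutely and defines a symmetric bilinear form on the admissible functions.
\end{lemma}
\begin{proof}
Take $\rho$ valid for both $G$ and $H$, and let $j\ge0$. Since $U_0(l,G)$ is $\F_l$-measurable,
\[
 \abs{\Cov(U_0(l,G),U_j(k,H))}\le\norm{U_0(l,G)}_2\,\norm{\E[\bar U_j(k,H)\mid\F_l]}_2\le C\rho^{k+\max(j,l)}.
\]
This is summable over $j,k,l\ge0$. By stationarity the same covariance equals $\Cov(U_0(k,H),U_{-j}(l,G))$ for every $j\in\Z$. This handles $j<0$ and proves symmetry. Bilinearity is clear.
\end{proof}

\begin{lemma} \label{lemma:clt}
Let $G$ be admissible. Then $J_n(G)\to J(G)$ a.s. If $(n_T)_{T>0}$ are $\N$-valued random variables with $n_T/T\to\lambda$ a.s.\ for a constant $\lambda\in(0,\infty)$, then
\[
 \sqrt{n_T}\,\bigl(J_{n_T}(G)-J(G)\bigr)\xrightarrow[T\to\infty]{d}\mathcal N(0,\mathcal Q(G,G)).
\]
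\end{lemma}
\begin{proof}
We omit $G$ from the notation. Expanding the periodogram and grouping pairs of observations by their later index gives
\[
 nJ_n=\sum_{m=1}^n\sum_{k=0}^{m-1}w_kU_{m-k}(k).
\]
Complete the inner sum to $V_m=\sum_{k\ge0}w_kU_{m-k}(k)$. By Lemma \ref{lemma:forecast} this series converges absolutely in $L^2$. The sequence $(V_m)$ is adapted, stationary and ergodic. Conditioning on $\tau$ and using Fubini's theorem and \eqref{phiZ}, we find $\E[V_m]=\sum_{k\ge0}w_k\E[\hat G_R(\tau_k)\gamma_Y(\tau_k,\bt_0)]=J$. Furthermore,
\begin{equation} \label{boundary}
 \sup_n\biggl\lvert nJ_n-\sum_{m=1}^nV_m\biggr\rvert\le2\sum_{m\ge1}\sum_{k\ge m}\abs{U_{m-k}(k)}<\infty\quad\text{a.s.},
\end{equation}
because the double series has mean at most $C\sum_kk\rho^k$. The ergodic theorem now gives $J_n\to J$ a.s.

Next we apply Gordin's decomposition. By Lemma \ref{lemma:forecast},
\[
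 \sum_{i\ge1}\norm{\E[\bar V_i\mid\F_0]}_2\le C\sum_{i\ge1}\sum_{k\ge0}\rho^{\max(i,k)}<\infty.
\]
We may therefore define the square-integrable, adapted, stationary and ergodic sequences
\[
 R_m=\sum_{i>m}\E[\bar V_i\mid\F_m],\qquad D_m=\bar V_m+R_m-R_{m-1}.
\]
Since $\E[\bar V_m+R_m\mid\F_{m-1}]=R_{m-1}$, the sums $M_n=D_1+\dots+D_n$ form a martingale, and $\sum_{m=1}^n\bar V_m=M_n+R_0-R_n$. For every $\epsilon>0$ we have $\sum_{n\ge1}\Prob(R_n^2>\epsilon n)\le\E[R_0^2]/\epsilon$, so $R_n/\sqrt n\to0$ a.s.\ by the Borel--Cantelli lemma. Together with \eqref{boundary} this yields
\begin{equation} \label{approximation}
 \sqrt n\,(J_n-J)-M_n/\sqrt n\longrightarrow0\quad\text{a.s.}
\end{equation}

To identify the variance, take second moments in $D_0+R_{-1}=\bar V_0+R_0$. The two terms on the left are orthogonal, and $\E[R_{-1}^2]=\E[R_0^2]$. Hence
\begin{align*}
 \E[D_0^2]&=\E[\bar V_0^2]+2\E[\bar V_0R_0]=\sum_{m\in\Z}\Cov(V_0,V_m)\\
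 &=\sum_{m\in\Z}\sum_{k,l\ge0}w_kw_l\,\Cov\bigl(U_0(l),U_{m-k+l}(k)\bigr)=\mathcal Q(G,G),
\end{align*}
where the last rearrangement is justified by Lemma \ref{lemma:Q}.

Finally, let $m=\lfloor\lambda T\rfloor$, $\epsilon>0$, $\delta\in(0,1)$ and $m'=\lceil(1-\delta)m\rceil$. If $\abs{n_T-m}\le\delta m$, then $\abs{M_{n_T}-M_m}\le2\max_{m'\le i\le(1+\delta)m}\abs{M_i-M_{m'}}$. Doob's inequality gives
\[
 \Prob\bigl(\abs{M_{n_T}-M_m}>\epsilon\sqrt m\bigr)\le\Prob(\abs{n_T-m}>\delta m)+8\delta\,\E[D_0^2]/\epsilon^2.
\]
Letting $T\to\infty$ and then $\delta\to0$ shows that $(M_{n_T}-M_m)/\sqrt m\to0$ in probability. As $n_T/m\to1$ a.s., the claim follows from \eqref{MCLT} and \eqref{approximation}.
\end{proof}

\section{Asymptotic normality of the estimator} \label{sec:estimator}

We now prove Theorem \ref{theorem:main}, starting with the uniform convergence of the contrast. Let $B\subset\mathcal O$ be a closed ball. Proposition \ref{prop:regularity} allows differentiation under the integral sign, so $\partial^\alpha\hat K_n(\bt)=J_n(G_{\alpha,\bt})$ and $\partial^\alpha K(\bt)=J(G_{\alpha,\bt})$. Since $I_{Z,n}\ge0$, it also gives
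\[
 \sup_{\bt\in B}\abs{\partial^\alpha\hat K_n(\bt)}\le C_\alpha J_n(G_\ast)\qquad\text{for every }\alpha.
\]
By Lemma \ref{lemma:clt} the right side is a.s.\ bounded in $n$. Using this for derivatives of one order higher, we see that a.s.\ the functions $\partial^\alpha\hat K_n$, $n\ge1$, have a common Lipschitz constant on $B$. By the same lemma they a.s.\ converge to $\partial^\alpha K$ at all points of a countable dense subset of $B$. They therefore converge uniformly on $B$. Finitely many such balls cover $\Theta$, and so
\begin{equation} \label{uniform}
 \sup_{\bt\in\Theta}\abs{\partial^\alpha\hat K_n(\bt)-\partial^\alpha K(\bt)}\longrightarrow0\quad\text{a.s.}
\end{equation}

For $\bt\in\Theta\setminus\{\bt_0\}$, assumption \ref{H4} and the inequality $\log x<x-1$ for $x\ne1$ give
\[
 \frac{K(\bt)-K(\bt_0)}{s^2(\bt_0)}=\int\log\biggl(\frac{g(u,\bt)}{g(u,\bt_0)}\biggr)\frac{g(u,\bt_0)}{1+u^2}\,du<\int\frac{g(u,\bt)-g(u,\bt_0)}{1+u^2}\,du=0.
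\]
Thus $\bt_0$ is the only maximizer of the continuous function $K$ on the compact set $\Theta$. By \eqref{uniform}, a.s.\ every limit point of $(\hat\bt_n)$ maximizes $K$, so $\hat\bt_n\to\bt_0$ a.s. The strong law of large numbers gives $N(T)/T\to\beta$ a.s., and hence also $\hat\bt_{N(T)}\to\bt_0$ a.s.

For the limit law, take $n_T=\lceil T\rceil$ in case (i) and $n_T=N(T)$ in case (ii). Since $\bt_0$ is an interior maximizer, $\nabla K(\bt_0)=\mathbf 0$. Given $\mathbf x\in\R^{p+q}$, the function $G=\sum_ix_i\varphi^{(i)}$ is admissible and satisfies
\[
 J_n(G)=\mathbf x^\top\nabla\hat K_n(\bt_0),\qquad J(G)=0,\qquad \mathcal Q(G,G)=\mathbf x^\top Q\mathbf x.
\]
Lemma \ref{lemma:clt} and the Cram\'er--Wold device yield
\begin{equation} \label{score}
 \sqrt{n_T}\,\nabla\hat K_{n_T}(\bt_0)\xrightarrow[T\to\infty]{d}\mathcal N(\mathbf 0,Q).
\end{equation}
Almost surely, for all large $n$, the segment from $\bt_0$ to $\hat\bt_n$ lies in the interior of $\Theta$. Then
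\[
 \mathbf 0=\nabla\hat K_n(\hat\bt_n)=\nabla\hat K_n(\bt_0)+W_n(\hat\bt_n-\bt_0),\qquad
 W_n=\int_0^1\nabla^2\hat K_n\bigl(\bt_0+t(\hat\bt_n-\bt_0)\bigr)\,dt.
\]
By \eqref{uniform} and consistency, $W_n\to W$ a.s. Since $n_T\to\infty$ a.s., we conclude that a.s., for all large $T$,
\[
 \sqrt{n_T}\,(\hat\bt_{n_T}-\bt_0)=-W_{n_T}^{-1}\sqrt{n_T}\,\nabla\hat K_{n_T}(\bt_0),
\]
with $W_{n_T}^{-1}\to W^{-1}$. As $W$ is symmetric, \eqref{score} and Slutsky's lemma give both (i) and (ii). \qed

\medskip
Differentiating the identity $\int g(u,\bt)(1+u^2)^{-1}du=1$ twice also recovers the formula for $W$ used by BFS:
\[
 W=-\int\nabla\log g(u,\bt_0)\,\nabla\log g(u,\bt_0)^\top\,\frac{\phi_Z(u,\bt_0)}{1+u^2}\,du.
\]

\section{Concluding remarks} \label{sec:remarks}

The law of the spacings enters the proof in three places. The bound $\E[e^{-c\nu_1}]<1$ gives geometric decay, non-constancy keeps $\phi_Z$ away from zero, and the finite mean gives $N(T)/T\to\beta$. In particular, part (i) of Theorem \ref{theorem:main} needs no moment of the spacings.

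Our intermediate result is narrower than that of BFS in one respect. Their Lemma 5 concerns all weights $G\in L^1(\R)\cap L^2(\R)$, whereas Lemma \ref{lemma:clt} concerns admissible ones. By Proposition \ref{prop:regularity}, this class contains every weight that the estimator uses. Moving averages with slowly decaying kernels would require a different argument.

\appendix

\section{Regularity of the spectral density} \label{sec:regularity}

We prove Proposition \ref{prop:regularity}. Fix a closed ball $B\subset\mathcal O$. All bounds below are uniform in $\bt\in B$.

\subsection{Upper bounds} \label{sec:upper}

The eigenvalues of the matrices $A$, $\bt\in B$, form a compact subset of the open left half-plane. Choose $c>0$ and a rectangular contour $\Gamma\subset\{\Re z\le-2c\}$ with this set in its interior. For $\bt$ in a neighbourhood of $B$,
\[
 e^{At}=\frac1{2\pi\iu}\oint_\Gamma e^{zt}(zI-A)^{-1}\,dz.
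\]
The resolvent is rational in $(z,\bt)$ and has no pole on $\Gamma\times B$, so $\norm{\partial^\alpha e^{At}}\le C_\alpha e^{-2ct}$ for $t\ge0$. It follows that $\Sigma$ is smooth with bounded derivatives, and by \eqref{gamma} that $\abs{\partial^\alpha\gamma_Y(t,\bt)}\le C_\alpha e^{-2c\abs t}$.

For complex $u$ with $\abs{\Im u}<c$ we have $\abs{\cos(u\tau_k)}\le e^{c\tau_k}$, and $\sum_{k\ge0}\E[e^{-c\tau_k}]$ is a convergent geometric series. By dominated convergence, \eqref{phiZ} may be differentiated term by term, and each $\partial^\alpha\phi_Z(\cdot,\bt)$ is holomorphic and bounded in the strip $\abs{\Im u}<c$.

\subsection{A lower bound} \label{sec:lower}

Let $u$ be real, put $\chi(v)=\E[e^{\iu v\nu_1}]$, and suppress $\bt$. By \eqref{gamma},
\[
 \E[\cos(u\tau_k)\gamma_Y(\tau_k)]=\int\Re\bigl(\chi(v-u)^k\bigr)\phi_Y(v)\,dv.
\]
For $0<x<1$ and $\abs z\le1$, the Poisson kernel satisfies
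\[
 \sum_{k\ge0}w_kx^k\Re(z^k)=\frac{1-x^2\abs z^2}{\abs{1-xz}^2}\ge\frac{1-\abs z^2}4.
\]
Insert $x^k$ into the absolutely convergent series \eqref{phiZ}, apply this inequality with $z=\chi(v-u)$, and let $x\uparrow1$. Since $\abs\chi^2$ is the characteristic function of $\nu_1-\nu_2$, we obtain
\[
 8\pi\phi_Z(u)\ge\int\bigl(1-\abs{\chi(v-u)}^2\bigr)\phi_Y(v)\,dv\ge\gamma_Y(0)-\E\bigl[\abs{\gamma_Y(\nu_1-\nu_2)}\bigr].
\]
As $\phi_Y>0$ almost everywhere, $\abs{\gamma_Y(t)}<\gamma_Y(0)$ for $t\ne0$. Also $\Prob(\nu_1\ne\nu_2)>0$ by \ref{H2}. The right side is therefore positive. It is continuous in $\bt$ and does not depend on $u$, so $\phi_Z\ge\kappa$ on $\R\times B$ for some $\kappa>0$.

\subsection{Decay of the weights}

Cauchy's estimate and Section \ref{sec:upper} bound $\partial_u\phi_Z$ on $\abs{\Im u}\le c/2$. With Section \ref{sec:lower}, this gives $\eta\in(0,1/2)$ such that $\Re\phi_Z\ge\kappa/2$ in the strip $\abs{\Im u}<2\eta$. There the principal logarithm of $\phi_Z$ is holomorphic and bounded. So are its derivatives in $\bt$, which are polynomials in $1/\phi_Z$ and the derivatives of $\phi_Z$. The function $s^2$ is smooth and at least $\pi\kappa$ on $B$. Hence every $\partial^\alpha\log g$ is holomorphic in $u$ and bounded in this strip.

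For $\abs{\Im u}\le\eta$ we have $\abs{1+u^2}\ge3/4+(\Re u)^2$, and thus $\abs{G_{\alpha,\bt}(u)}\le C/(1+(\Re u)^2)$. Moving the line of integration to $\Im u=\eta\operatorname{sgn}t$ gives
\[
 \biggl\lvert\int G_{\alpha,\bt}(u)e^{\iu tu}\,du\biggr\rvert\le Ce^{-\eta\abs t}.
\]
Taking real parts shows that $G_{\alpha,\bt}$ is admissible. \qed

\end{document}
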